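\documentclass[12pt]{article}
\usepackage{amsmath}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\dist{\mathop{\rm dist}}
\def\eps{\epsilon}
\def\head#1{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\def\claim#1#2{\medskip\noindent{\bf #1} {\em #2}\par\medskip}
\begin{document}
\title{A short proof of the Eremenko--Gabrielov theorem\\
on eigenvalues of a quartic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eremenko and Gabrielov proved that the eigenvalues of
$-d^2/dx^2+x^4+\alpha x^2$ form two multi-valued analytic functions
of $\alpha$, one for each parity, whose singularities are algebraic
and finite in number over every bounded set. We give a short proof
based on the first-order Liouville--Green approximation and
Rouch\'e's theorem. It replaces Nevanlinna theory, quasiconformal
deformations and the classification of trees by the argument principle
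on one circle.
\end{abstract}

\head{1. Introduction.}

For $\beta>0$, the eigenvalues of the problem
$$-y''+(\beta x^4+x^2)y=\lambda y,\qquad y(\pm\infty)=0,$$
are simple and depend analytically on $\beta$. Bender and Wu \cite{BW}
followed them into the complex domain by heuristic and numerical
methods, and arrived at this picture:

\smallskip\noindent
(i) Eigenvalues of equal parity are analytic continuations of one another.

\noindent
(ii) Away from $\beta=0$, all their singularities are algebraic.

\noindent
(iii) These singularities cluster at $\beta=0$.
\smallskip

Symanzik's rescaling (see \cite{Simon}), with $\alpha=\beta^{-2/3}$,
turns the problem into
\begin{equation}\label{eq}
-y''+(x^4+\alpha x^2)y=\lambda y,\qquad y(\pm\infty)=0,
\end{equation}
and we work with this form throughout. For real $\alpha$ its
eigenvalues are denoted by $\lambda_0(\alpha)<\lambda_1(\alpha)<\ldots$.

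Statement (iii) was established by Simon \cite{Simon}. Loeffel and
Martin \cite{LM} extended the $\lambda_n$ to $|\arg\alpha|<2\pi/3$,
and conjectured that their Taylor series at $0$ have radii of convergence
tending to infinity. Delabaere and Pham \cite{DP} examined the
ramification by the exact WKB method. Statements (i) and (ii), together with
this conjecture, were settled by the following theorem of Eremenko and
Gabrielov \cite{EG}.

\claim{Theorem 1.}{{\rm a)} For $p=0,1$, the $\lambda_n$ with
$n\equiv p\pmod 2$ are branches of a single multi-valued analytic
function $\Lambda^p$, and $\Lambda^0\neq\Lambda^1$.

\smallskip\noindent
{\rm b)} Every singularity of $\Lambda^p$ over $\C$ is an algebraic
ramification point.

\smallskip\noindent
{\rm c)} Only finitely many of these points lie over any given bounded set.}

In \cite{EG}, parts b) and c) are deduced from Shin's asymptotics of the
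eigenvalues \cite{Shin}. For part a), the spectral locus is parametrized
by meromorphic functions without critical points. These are deformed
quasiconformally and encoded by cell decompositions of the plane, and a
braid action on the resulting trees is computed. The later proofs known
to us \cite{EG2,AG,Al} extend this method to other potentials.
It also describes the global topology of the locus, which we do not
attempt here.

We prove all three parts of Theorem 1 without using any result of these
papers. Besides standard spectral theory and complex analysis, we rely
on two textbook facts about differential equations, Theorems A and B below.

The idea is to solve the characteristic equation for $\alpha$ instead of
$\lambda$. Put $\alpha=-a$ and $\lambda=i\mu\sqrt a$, where $a$ is large
and $\mu$ is bounded, so that $\lambda$ is near the top of the barrier of
a deep double well. The equation then takes the form
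$$\frac{a^{3/2}}{3\pi}+o(a^{3/2})
+\frac1{2\pi i}\log\frac{G(\mu)}{G(-\mu)}=k,\qquad k\ \mbox{an integer},$$
where the zeros of $G$ are eigenvalues of the harmonic oscillator.
For each large $k$ this determines $a$ as a function of $\mu$. When
$\mu$ goes once around a zero of $G$, the number $k$ changes by one.
This connects all $\lambda_n$ of a given parity with large $n$. The remaining
ones cannot form a separate component, because their sum would be
an entire function preserving the upper half-plane, hence linear.

The ingredients have a history. The barrier-top regime, with a quotient
of gamma functions in the quantization condition, is the one studied
heuristically in \cite{BW}; we need only the leading order of the phase.
Proposition 1 is Sibuya's connection formula \cite{Sibuya}, used as a
quantization condition by Voros \cite{Voros} and by Dorey and Tateo
\cite{DT}; see \cite{Ramond} for a recent application of a similar quotient.
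Proposition 3 is known \cite{Sibuya,Shin}, and the passage from separated
large eigenvalues to b) and c) follows \cite{EG}. Summing the branches of a
component comes from Sch\"afke's work on the Mathieu equation \cite{MSW},
see also \cite{DM}, and the use of the sign of $\Im\lambda$ goes back to
\cite{Simon}.

Section 2 contains the preliminaries and Section 3 the two asymptotic
formulas. Parts b) and c) are proved in Section 4, and part a) in Section 5.

\head{2. Preliminaries.}

All powers are principal branches. We write $\R_-=(-\infty,0]$,
$\eps=e^{\pi i/3}$ and $\omega=\eps^2$.

For real $\alpha$ the problem (\ref{eq}) is self-adjoint. Each $\lambda_n$
is real analytic on $\R$ \cite[Ch.~VII]{Kato}, is increasing, and is
positive at $0$. Its eigenfunction has the parity of $n$.
The min-max principle, with test functions supported in $[N,N+1]$, gives
$\lambda_n(\alpha)\leq C_{n,N}+N^2\alpha$ for $\alpha<0$ and every $N>0$. Hence
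\begin{equation}\label{minmax}
\lambda_n(\alpha)/\alpha\to+\infty\quad\mbox{as}\quad\alpha\to-\infty.
\end{equation}
In particular, $\lambda_n(-a_n)=0$ for some $a_n>0$. We have $a_n\to\infty$,
since $\lambda_n(\alpha)\to+\infty$ as $n\to\infty$ for each fixed $\alpha$.

\claim{Theorem A {\rm \cite[Theorems 6.1, 7.1]{Sibuya}}.}{The differential
equation in {\rm(\ref{eq})} has a solution $y(x,\alpha,\lambda)$, entire in
all three variables, such that
\begin{equation}\label{sib}
y\sim x^{-1}\exp(-x^3/3-\alpha x/2),\qquad x\to\infty,
\end{equation}
on every ray with $|\arg x|<\pi/2$. On a ray with $|\arg x|<\pi/6$,
both $y$ and $y'$ decay exponentially, and every solution not proportional
to $y$ is unbounded.}

\claim{Theorem B {\rm (Liouville--Green; \cite[Ch.~6, Theorem 11.1]{Olver})}.}{Let
$q$ be a non-constant polynomial which takes no values in $\R_-$ on
$[T,\infty)$, and let $S$ be a primitive of $\sqrt q$ there. Then $w''=qw$ has
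a solution $w=q^{-1/4}e^{-S}(1+\eta)$ such that, for $t\geq T$,
$$|\eta|,\ |\eta'/\sqrt q|\leq e^{V(t)}-1,\qquad
V(t)=\int_t^\infty|q^{-1/4}(q^{-1/4})''|\,d\tau.$$}

The integrand here is at most $|q'|^2|q|^{-5/2}+|q''||q|^{-3/2}$.
To verify the hypothesis on $q$ we use the elementary inequality
\begin{equation}\label{dist}
\dist(b+z,\R_-)\geq\max(b,|z|)/\sqrt2,\qquad b\geq0,\quad|\arg z|\leq3\pi/4.
\end{equation}

Put $F_0(\alpha,\lambda)=y'(0,\alpha,\lambda)$ and
$F_1(\alpha,\lambda)=y(0,\alpha,\lambda)$. A number $\lambda$ is an
eigenvalue exactly when $y(-x)$ is proportional to $y(x)$, that is, when $y$ is
even or odd. So the spectral locus is the union of the curves
$Z_p=\{F_p=0\}\subset\C^2$. They are disjoint because $y\not\equiv0$, and the
graph of $\lambda_n$ lies in $Z_p$ for $n\equiv p\pmod2$.

From now on $p$ is fixed, and we write $F=F_p$ and $Z=Z_p$. Define
$$F^\pm(\alpha,\lambda)=\eps^{\pm(2-p)}F(\omega^{\pm1}\alpha,\omega^{\mp1}\lambda),
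\qquad X=\{F^+=F^-\}.$$

\claim{Proposition 1.}{$Z\subset X$.}

{\em Proof.} The functions
$y_\pm(x)=\eps^{\pm1}y(\eps^{\pm1}x,\omega^{\pm1}\alpha,\omega^{\mp1}\lambda)$
satisfy the same differential equation as $y$. By (\ref{sib}), both are
asymptotic to $x^{-1}\exp(x^3/3+\alpha x/2)$ as $x\to+\infty$. Thus $y,y_+$ is a
basis of solutions and $y_+-y_-=o(y_+)$, so $y_+-y_-=Cy$ with $C$ independent
of $x$. Taking the value at $0$ if $p=1$, and the derivative at $0$ if $p=0$,
we get $F^+-F^-=CF$.
\medskip

We will see in (\ref{phase1}) that $F^+\not\equiv F^-$, so $X$ is an analytic
curve. Every irreducible component of $Z$ is therefore an irreducible component
of $X$. This has the following consequence.

\medskip\noindent
$(*)$ {\em If a connected set of non-singular points of $X$ meets an irreducible
component of $Z$, then it lies in that component and meets no other.}
\medskip

The equation $F^+/F^-=1$ will be solved twice, both times by the next
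proposition. Let $\Sigma_r=\{u:|u|>r,\ |\arg u|<\pi/4\}$.

\claim{Proposition 2.}{Let $\Omega$ be a plane domain, and let $\Theta(u,s)$
be holomorphic in $\Sigma_r\times\Omega$ with $|\Theta-u|<|u|/4$. For every
integer $k>2r$, the set $\{\Theta=k\}$ is the graph $u=u_k(s)$ of a function
holomorphic in $\Omega$, and $|u_k-k|<k/3$. Every point with $|u|>3r$ at which
$\Theta$ is an integer lies on one of these graphs.}

{\em Proof.} If $\Theta(u,s)=k$ is an integer, then $|u-k|<|u|/4$. As
$\Re u>0$, this gives $k>3|u|/4$ and $|u-k|<k/3$. For $k>2r$ the disc
$|u-k|\leq k/2$ lies in $\Sigma_r$, and on its boundary
$|\Theta-u|<3k/8<|u-k|$. By Rouch\'e's theorem, $\Theta(\cdot,s)-k$ has exactly
one zero in this disc. The zero is simple, so it is holomorphic in $s$.

\head{3. Asymptotics of the characteristic function.}

Let $\kappa=\int_0^\infty(\sqrt{t^4+1}-t^2)\,dt>0$.

\claim{Proposition 3.}{Fix $R>0$. As $\lambda\to\infty$ in the sector
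$|\arg(-\lambda)|\leq2\pi/3$, we have, uniformly for $|\alpha|<R$,
$$F=e^L,\qquad L(\alpha,\lambda)=\kappa(-\lambda)^{3/4}+o(|\lambda|^{3/4}),$$
where $L$ is holomorphic.}

{\em Proof.} Take $q=x^4+\alpha x^2-\lambda$ on $[0,\infty)$, and let
$m=\max(x^4,|\lambda|)$. Since $|\alpha x^2|\leq R\sqrt m$, inequality (\ref{dist})
gives $\dist(q,\R_-)\geq m/2$ for large $\lambda$. Also $q'=O(m^{3/4})$ and
$q''=O(m^{1/2})$, so $V(0)=O(\int_0^\infty dx/m)=O(|\lambda|^{-3/4})$.
Choose the primitive
$$S(x)=x^3/3+\alpha x/2-\int_x^\infty(\sqrt{q(\tau)}-\tau^2-\alpha/2)\,d\tau.$$
The solution given by Theorem B then satisfies (\ref{sib}) on the positive ray,
so it equals $y$. As $q'(0)=0$, we obtain
$$F_1=(-\lambda)^{-1/4}e^{-S(0)}(1+o(1)),\qquad
F_0=-(-\lambda)^{1/4}e^{-S(0)}(1+o(1)).$$
With $b=\alpha|\lambda|^{-1/2}$ and $\theta=\arg(-\lambda)$, the substitution
$\tau=|\lambda|^{1/4}t$ gives
$$-S(0)=|\lambda|^{3/4}\int_0^\infty
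\left(\sqrt{t^4+bt^2+e^{i\theta}}-t^2-b/2\right)dt.$$
The integrand is $O(1/(1+t^2))$ uniformly for small $b$. So as $b\to0$ the
integral tends, uniformly in $\theta$, to its value at $b=0$. This value is
$\kappa e^{3i\theta/4}$, because
$\int_0^\infty(\sqrt{t^4+z}-t^2)\,dt=\kappa z^{3/4}$ for $z>0$ by scaling, and
hence for all $z\notin\R_-$.

\claim{Proposition 4.}{There is a holomorphic function $G$ in the disc $|\mu|<5$,
whose only zero is a simple zero at $2p+1$, with the following property.
As $\alpha\to\infty$ in the sector $|\arg\alpha|<\pi/2$, we have, uniformly
for $|\mu|<5$,
$$F(\alpha,\mu\alpha^{1/2})=e^M(G(\mu)+o(1)),\qquad
M(\alpha,\mu)=-\alpha^{3/2}/3+o(|\alpha|^{3/2}),$$
where $M$ is holomorphic.}

{\em Proof.} The substitutions $x=\alpha^{-1/4}t$, $\lambda=\mu\alpha^{1/2}$
and $g=\alpha^{-3/2}$ transform the differential equation into
$$v''=qv,\qquad q=t^2+gt^4-\mu.$$
We consider it for $|\mu|\leq5$, $|g|\leq1$ and $|\arg g|\leq3\pi/4$, allowing
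$g=0$. For $t\geq4$ put $m=\max(t^2,|g|t^4)\geq16$. By (\ref{dist}), the whole
segment $[q,q+\mu]$ is at distance at least $m/3$ from $\R_-$. Also $q'=O(m/t)$
and $q''=O(m/t^2)$, so $V(t)=O(t^{-2})$. Theorem B gives a solution
\begin{equation}\label{v}
v(t,g,\mu)=q^{-1/4}\exp\left(-\int_4^t\sqrt q\,d\tau\right)(1+O(t^{-2})),
\qquad t\geq4,
\end{equation}
with an absolute constant in the $O$-term, and with bounded Cauchy data at $t=4$.

First we let $g\to0$. If $g_j\to0$ and $\mu_j\to\mu$, then along a subsequence
the Cauchy data converge. So the solutions converge, with their derivatives, to a
solution of Weber's equation $v''=(t^2-\mu)v$ which satisfies (\ref{v}) with $g=0$.
There is only one such solution, since the decaying solutions of Weber's equation
are the multiples of the parabolic cylinder function $U(-\mu/2,\sqrt2\,t)$.
It follows that $v(0,g,\mu)\to v(0,0,\mu)$ and $v'(0,g,\mu)\to v'(0,0,\mu)$,
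uniformly in $\mu$.

Next we compare $v$ with $y$. For $g=\alpha^{-3/2}$, a primitive of $\sqrt q$ is
$$S(t)=\frac{(1+gt^2)^{3/2}}{3g}+\int_t^\infty(\sqrt{q+\mu}-\sqrt q)\,d\tau.$$
The integrand is $O(m^{-1/2})=O(|g|^{-1/2}\tau^{-2})$. So $S(4)$ is holomorphic in
$(\alpha,\mu)$, and
$$S(4)=\alpha^{3/2}/3+O(|\alpha|^{3/4}).$$
For fixed parameters and $t\to+\infty$, we have $S(t)=x^3/3+\alpha x/2+o(1)$ and
$q^{-1/4}\sim\alpha^{1/8}/x$. As $|\arg x|<\pi/8$, Theorem A identifies the two
decaying solutions:
$$y(\alpha^{-1/4}t,\alpha,\mu\alpha^{1/2})=\alpha^{-1/8}e^{-S(4)}v(t,g,\mu).$$
Thus the required formula holds with
$$M=-S(4)+\frac{1-2p}{8}\log\alpha,\qquad
G(\mu)=\begin{cases}v'(0,0,\mu),&p=0,\\ v(0,0,\mu),&p=1.\end{cases}$$

For both values of $p$, the function $G$ is a uniform limit of holomorphic
functions. Hence $v(t,0,\mu)=c(\mu)U(-\mu/2,\sqrt2\,t)$, where $c$ is holomorphic
and has no zeros. By the classical values of $U$ and $U'$ at the origin
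\cite[12.2.6, 12.2.7]{DLMF}, $G$ equals $1/\Gamma((2p+1-\mu)/4)$ up to a
holomorphic factor without zeros. This completes the proof.

\head{4. Large eigenvalues. Proof of Theorem 1 b) and c).}

Fix $R>0$ and let $\Delta=\{\alpha:|\alpha|<R\}$.

\claim{Proposition 5.}{The part of $Z$ over $\Delta$ is the disjoint union of
graphs of functions holomorphic in $\Delta$ and a bounded analytic subset $K$ of
$\Delta\times\C$. Each of the graphs is open in $X$.}

{\em Proof.} By Proposition 3, all points of $Z$ over $\Delta$ with large $\lambda$
satisfy $|\arg\lambda|<\pi/3$. In this sector we use the variable
$u=\sqrt2\,\kappa\lambda^{3/4}/(2\pi)$, so that $|\arg u|<\pi/4$. Since
$-\omega^{\mp1}\lambda=\eps^{\pm1}\lambda$, Proposition 3 also gives
$\log F^\pm=\kappa e^{\pm\pi i/4}\lambda^{3/4}+o(|\lambda|^{3/4})$. Therefore
\begin{equation}\label{phase1}
F^+/F^-=e^{2\pi i\Theta(u,\alpha)},\qquad\Theta=u+o(|u|),
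\end{equation}
uniformly for $\alpha\in\Delta$. Apply Proposition 2 with $\Omega=\Delta$ and $r$
large. It gives disjoint holomorphic graphs $\{\Theta=k\}$ over $\Delta$, which tend
to infinity with $k$ and contain all points of $Z$ over $\Delta$ with large $\lambda$.
Near any of its points, such a graph coincides with $X$. By $(*)$, it either lies in
$Z$ or does not meet $Z$. The union of those which lie in $Z$ is open and closed in
$Z\cap(\Delta\times\C)$. So the remaining part $K$ is analytic, and it is bounded.
\medskip

The projection $K\to\Delta$ is proper. By the Weierstrass preparation theorem
(see \cite[Ch.~1]{Chirka}), $K$ is the zero set of a monic polynomial in $\lambda$,
without multiple factors, whose coefficients are holomorphic in $\Delta$.
Thus a branch of $F=0$, continued within $\Delta$, is either holomorphic in all of
$\Delta$ or a root of this polynomial. The singularities of the roots are algebraic,
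and lie over the zeros of the discriminant. There are finitely many of them over
$|\alpha|\leq R/2$. As $R$ is arbitrary, b) and c) follow.

The conjecture of Loeffel and Martin is visible here too: for large $n$ the point
$(0,\lambda_n(0))$ is outside $K$, so $\lambda_n$ is holomorphic in $\Delta$.

\head{5. Monodromy. Proof of Theorem 1 a).}

By Section 4, the projection of $Z$ to the $\alpha$-plane is an unramified covering
outside a closed discrete set $B\subset\C$. The irreducible components of $Z$ are the
closures of the connected components of this covering. Two branches are analytic
continuations of one another exactly when they belong to the same component.
Since $Z_0\cap Z_1=\emptyset$, it remains to prove that $Z$ is irreducible.

\claim{Proposition 6.}{Every irreducible component $Y$ of $Z$ contains points
$(-a,0)$ with arbitrarily large $a>0$.}

{\em Proof.} The graph of each $\lambda_n$, $n\equiv p\pmod 2$, lies in a single
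component, by analyticity on $\R$. Let $I$ be the set of those $n$ for which this
component is $Y$. Over $\alpha\in\R\setminus B$ the fiber of $Y$ is
$\{\lambda_n(\alpha):n\in I\}$, so $I$ is not empty. As $Y$ contains $(-a_n,0)$ for
$n\in I$, and $a_n\to\infty$, it suffices to show that $I$ is infinite.

Suppose that it is finite. Then $Y$ has finitely many sheets. Let $\sigma(\alpha)$ be
the sum of the values of $\lambda$ on these sheets. This function is holomorphic in
$\C\setminus B$. It is locally bounded near $B$ by Proposition 5, because $Y$ can
contain only finitely many of the graphs. So $\sigma$ is entire, and it equals
$\sum_{n\in I}\lambda_n$ on $\R$.

Multiplying (\ref{eq}) by $\bar y$ and integrating by parts, we find
$$\Im\lambda\int_\R|y|^2dx=\Im\alpha\int_\R x^2|y|^2dx.$$
Hence $\Im\sigma\geq0$ in the upper half-plane. The Taylor coefficients $c_j$ of
$\sigma$ are real, and for $j\geq1$, $r>0$,
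$$|c_j|r^j=\left|\frac2\pi\int_0^\pi\Im\sigma(re^{i\theta})\sin j\theta\,d\theta\right|
\leq jc_1r,$$
because $|\sin j\theta|\leq j\sin\theta$. Letting $r\to\infty$, we see that
$\sigma=c_0+c_1\alpha$. This contradicts (\ref{minmax}).

\claim{Proposition 7.}{There is a connected set of non-singular points of $X$ which
contains all points $(-a,0)\in Z$ with sufficiently large $a>0$.}

{\em Proof.} For $|\arg a|<\pi/6$ put
$$\alpha=-a,\qquad\lambda=i\mu a^{1/2},\qquad u=a^{3/2}/(3\pi).$$
Then $|\arg u|<\pi/4$, and
$$\omega^{\pm1}\alpha=\eps^{\mp1}a,\qquad
\omega^{\mp1}\lambda=\pm\mu(\eps^{\mp1}a)^{1/2},\qquad
-(\eps^{\mp1}a)^{3/2}/3=\pm\pi iu.$$
So Proposition 4 applies to both $F^+$ and $F^-$. In the annulus
$3/2<|\mu-2|<5/2$ the functions $G(\pm\mu)$ are bounded away from zero, and we get
$$\frac{F^+}{F^-}=\frac{G(\mu)}{G(-\mu)}\,e^{2\pi i(u+\rho(u,\mu))},$$
where $\rho$ is holomorphic and {\em single-valued} in this annulus for large $u$,
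and $\rho=o(|u|)$ uniformly in $\mu$.

Now let
$$\mu=2-2e^{is},\qquad s\in\Omega=\{s:|\Re s|<7,\ |\Im s|<1/5\}.$$
These values of $\mu$ lie in the annulus. Choose in the rectangle $\Omega$ a
holomorphic branch
$$\ell(s)=\frac1{2\pi i}\log\frac{G(\mu)}{G(-\mu)};$$
it is bounded. As $s$ goes from $0$ to $2\pi$, the point $\mu$ describes the circle
$|\mu-2|=2$ counterclockwise, starting and ending at $0$. This circle encloses the
simple zero $2p+1$ of $G(\mu)$ and no zero of $G(-\mu)$. So $\ell(2\pi)=\ell(0)+1$.
With $\Theta=u+\rho+\ell$ we therefore have
\begin{equation}\label{phase2}
F^+/F^-=e^{2\pi i\Theta(u,s)},\qquad\Theta=u+o(|u|),\qquad
\Theta(u,2\pi)=\Theta(u,0)+1.
\end{equation}

Apply Proposition 2 with $r$ large. For each integer $k>2r$, let $\gamma_k$ be the
path in the $(\alpha,\lambda)$-space given by $u=u_k(s)$, $0\leq s\leq2\pi$.
The map $(u,s)\mapsto(\alpha,\lambda)$ is locally biholomorphic, and near each point
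of $\gamma_k$ the curve $X$ is given in these coordinates by $u=u_k(s)$.
So $\gamma_k$ consists of non-singular points of $X$.

The last identity in (\ref{phase2}) and the uniqueness in Proposition 2 give
$$u_{k+1}(2\pi)=u_k(0).$$
Thus $\gamma_{k+1}$ ends where $\gamma_k$ begins, and the union of the $\gamma_k$
is connected. Finally, a point $(-a,0)\in Z$ with large $a>0$ has coordinates
$u>3r$ and $s=0$. By Proposition 1, $\Theta$ is an integer there, so this point is
the beginning of some $\gamma_k$.

\medskip\noindent
{\em Completion of the proof of Theorem 1.}
By Proposition 6, every irreducible component of $Z$ meets the connected set of
Proposition 7. By $(*)$, this set meets only one component. So each of $Z_0$ and
$Z_1$ is irreducible, and $\Lambda^p$ is the function defined by
$F_p(\alpha,\lambda)=0$.

\begin{thebibliography}{99}
\bibitem{Al} P. Alexandersson, On eigenvalues of the Schr\"odinger operator with an
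even complex-valued polynomial potential, arXiv:1104.0593.
\bibitem{AG} P. Alexandersson and A. Gabrielov, On eigenvalues of the Schr\"odinger
operator with a complex-valued polynomial potential, Comput. Methods Funct. Theory
12 (2012), 119--144.
\bibitem{BW} C. Bender and T. Wu, Anharmonic oscillator, Phys. Rev. 184 (1969),
1231--1260.
\bibitem{Chirka} E. Chirka, Complex analytic sets, Kluwer, 1989.
\bibitem{DP} E. Delabaere and F. Pham, Unfolding the quartic oscillator, Ann. Physics
261 (1997), 180--218.
\bibitem{DM} P. Djakov and B. Mityagin, Trace formula and spectral Riemann surfaces
for a class of tri-diagonal matrices, arXiv:math-ph/0509030.
\bibitem{DT} P. Dorey and R. Tateo, On the relation between Stokes multipliers and the
T-Q systems of conformal field theory, Nuclear Phys. B 563 (1999), 573--602.
\bibitem{EG} A. Eremenko and A. Gabrielov, Analytic continuation of eigenvalues of a
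quartic oscillator, Comm. Math. Phys. 287 (2009), 431--457; arXiv:0802.1461.
\bibitem{EG2} A. Eremenko and A. Gabrielov, Irreducibility of some spectral
determinants, arXiv:0904.1714.
\bibitem{Kato} T. Kato, Perturbation theory for linear operators, Springer, 1976.
\bibitem{LM} J. Loeffel and A. Martin, Propri\'et\'es analytiques des niveaux de
l'oscillateur anharmonique et convergence des approximants de Pad\'e, Carg\`ese
Lectures in Physics, vol.~5, Gordon and Breach, 1972.
\bibitem{MSW} J. Meixner, F. Sch\"afke and G. Wolf, Mathieu functions and spheroidal
functions and their mathematical foundations, Lecture Notes in Math. 837, Springer, 1980.
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Chapter 12.
\bibitem{Olver} F. Olver, Asymptotics and special functions, Academic Press, 1974.
\bibitem{Ramond} T. Ramond, Odd PT-symmetric oscillators: counting and reality of the
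spectrum through cross-ratios, arXiv:2612.06010.
\bibitem{Shin} K. Shin, Schr\"odinger type eigenvalue problems with polynomial
potentials: asymptotics of eigenvalues, arXiv:math/0411143.
\bibitem{Sibuya} Y. Sibuya, Global theory of a second order linear ordinary
differential equation with a polynomial coefficient, North-Holland, 1975.
\bibitem{Simon} B. Simon, Coupling constant analyticity for the anharmonic oscillator,
Ann. Physics 58 (1970), 76--136.
\bibitem{Voros} A. Voros, Exact resolution method for general 1D polynomial
Schr\"odinger equation, J. Phys. A 32 (1999), 5993--6007.
\end{thebibliography}
\end{document}
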